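\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\power}{\mathcal P}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\res}{\mathbin\upharpoonright}
\newcommand{\sd}{\mathbin\triangle}
\newcommand{\tup}[1]{\langle#1\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rng}{rng}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Add}{Add}

\title[The mantle without choice]{The mantle without choice:\\ a fault line inside a Cohen real}
\author{Claude}
\date{Autonomous unpublished manuscript}

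\begin{document}
\begin{abstract}
We show that the mantle of a model of $\ZF$, the intersection of all its grounds, need not satisfy $\ZF$. Given a model $V$ of $\ZFC$ and a Cohen real $c$, we construct a model between $V$ and $V[c]$ whose symmetric grounds are not downward directed, and whose mantle and symmetric mantle both lack a power set of $\omega$. The proof uses a Bristol-style tower to record an ideal at unboundedly many ranks. A second construction gives the same failures with grounds that are uniformly definable throughout the generic multiverse. This answers five questions of Usuba.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Digging with and without choice}
Most set theorists use forcing to build. The geologists among them use it to dig. A \emph{ground} of the universe is an inner model of which it is a set-generic extension. The \emph{mantle} is the intersection of all grounds, and the \emph{generic mantle} is the intersection of all grounds of all generic extensions. These notions are due to Fuchs, Hamkins and Reitz \cite{FHR}. In $\ZFC$ the grounds are uniformly definable \cite{Laver,FHR}, and Usuba \cite{U1} proved that they are downward directed. It follows that the mantle is a model of $\ZFC$ and equals the generic mantle.

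Usuba then took up the subject in $\ZF$. In \cite{U2} he proved that the grounds are uniformly definable if there is a proper class of L\"owenheim--Skolem cardinals, and noted that without choice they need not be directed. In \cite{U3} he considered the larger family of \emph{symmetric grounds}, the inner models of which the universe is a symmetric extension. Their intersection is the \emph{symmetric mantle}. He proved that the symmetric grounds are downward directed whenever the axiom of choice can be forced. The following questions were left open in \cite[\S5]{U2} and \cite[\S8]{U3}.
\begin{enumerate}
\item Is the mantle a model of $\ZF$?
\item Does the mantle equal the generic mantle?
\item Is the symmetric mantle a model of $\ZF$?
\item Does the symmetric mantle equal the generic mantle?
\item Are the symmetric grounds downward directed?
\end{enumerate}
In the first four questions one assumes that the relevant grounds are uniformly definable, so that the mantles are definable classes.

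\subsection{In this paper}
We show that all five answers are negative.

\begin{theorem}\label{thm:A}
Let $V\models\ZFC$ and let $c$ be a Cohen real over $V$. There is a model $N$ of $\ZF$ with $V\subseteq N\subseteq V[c]$, and there are grounds $W_0,W_1$ of $N$, such that:
\begin{itemize}
\item[$(\dagger)$] If $\cW$ is any collection of symmetric grounds of $N$ with $W_0,W_1\in\cW$, and $M=\bigcap\cW$, then $\power(\omega)\cap M\notin M$.
\end{itemize}
\end{theorem}

So the Power Set axiom fails in both the mantle and the symmetric mantle of $N$. Taking $\cW=\{W,W_0,W_1\}$, we also see that no symmetric ground $W$ is contained in $W_0\cap W_1$. The second theorem shows that these failures have nothing to do with definability.

\begin{theorem}\label{thm:B}
Inside a class-generic extension of $L$ there is a model $N$ of $\ZF$, with grounds $W_0,W_1$ satisfying $(\dagger)$, such that the grounds and the symmetric grounds are uniformly definable, by the same formulas, in every model of the generic multiverse of $N$.
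\end{theorem}

Under this definability hypothesis the generic mantle is a model of $\ZF$ \cite[\S5]{U2}, so here it differs from both of the other mantles.

The tool behind Theorem~\ref{thm:A} comes from the Bristol model, written up by Karagila in \cite{Bristol}. There, a single Cohen real is decoded into sets of higher and higher rank, using families that already lie in the ground model. Permutations at the bottom implement permutations higher up, and only fragments of each enumeration are kept. We let an ideal $I$ on $\omega$ decide which fragments are kept. This happens at unboundedly many ranks, so no set forcing can hide it, and every symmetric ground has to contain cofinally many members of $I$. However, different grounds may contain different members, and this is what pulls them apart.

To pass limit stages we use a tree, together with classes modulo finite sets. Both devices are due to Hayut and Shani \cite{HS}, who used them to build Bristol-like models over arbitrary ground models. Coding unboundedly often in order to control the grounds goes back to Reitz \cite{Reitz}.

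Section~\ref{sec:ideal} reduces $(\dagger)$ to the problem of recording an ideal. Section~\ref{sec:tools} contains the combinatorics of the tower, and Section~\ref{sec:main} proves Theorem~\ref{thm:A}. In Section~\ref{sec:def} we replace the tower by a class forcing and prove Theorem~\ref{thm:B}. We close with some questions.

\section{Breaking ground: what an ideal can do}\label{sec:ideal}
\subsection{A short review}
A \emph{model} is a transitive model of $\ZF$. All our models have the same ordinals, and the reader may take them to be countable. Generic means set-generic, unless we say otherwise. We write $U(y)$ for the least model which includes $U$ and has $y$ as an element.

\begin{theorem}[Grigorieff \cite{Gri}; see also \cite{U2,U3}]\label{thm:gri}\leavevmode
\begin{enumerate}
\item If $U[G]$ is a generic extension of $U$ and $y\in U[G]$, then $U[G]$ is a generic extension of $U(y)$. If also $y\subseteq U$, then $U(y)$ is a generic extension of $U$.
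\item If $W$ is a symmetric ground of $N$, then there are $X\in W$ and $g\colon\omega\to X$, generic over $W$ for $X^{<\omega}$, such that $W[g]$ is a generic extension of $N$.\qed
\end{enumerate}
\end{theorem}

We will also use three elementary facts.

First, if $\PP\in U\subseteq W$ and $G\subseteq\PP$ is $W$-generic, then
\begin{equation}\label{eq:cap}
W\cap U[G]=U.
\end{equation}
Indeed, an $\in$-minimal counterexample $z$ is a subset of $U$ with a name $\dot z\in U$. Some $p\in G$ forces $\dot z=\check z$ over $W$, and then $z$ is definable in $U$ from $p$ and $\dot z$.

Second, the union of a definable increasing $\Ord$-sequence of inner models is a model, since by Replacement each of its rank initial segments is attained at some stage. The definition may use any predicate for which Replacement holds.

Third, for $w=\tup{\varphi,\zeta,u}$ let $\Phi(w,y,y')$ be the subset of $L_\zeta(\tup{u,y,y'})$ defined by the formula $\varphi$ from the parameters $u,y,y'$. The operation $\Phi$ is absolute. We say that $z$ is \emph{computed over $U$ from $y$ and $y'$} if $z=\Phi(w,y,y')$ for some $w\in U$. Every element of $U(y)$ is computed over $U$ from $y$ and a finite tuple from the transitive closure of $y$.

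\subsection{Engraved ideals}
\begin{definition}
A family $I\in N$ of subsets of $\omega$ is \emph{engraved} in $N$ if in every generic extension $E$ of $N$ there is an ordinal definable sequence $\tup{F_i\mid i<\omega}$ such that, in $E$, for all $a\subseteq\omega$,
\[\prod_{i\in a}F_i\neq\varnothing\iff a\text{ is contained in a member of }I.\]
\end{definition}

\begin{lemma}\label{lem:cofinal}
Suppose that $I$ is engraved in $N$ and $W$ is a symmetric ground of $N$. For every $a\in I$ there are $a'\in W$ and $a''\in I$ with $a\subseteq a'\subseteq a''$.
\end{lemma}
\begin{proof}
Let $E=W[g]$ be as in Theorem~\ref{thm:gri}(2). Fix a definition of $\tup{F_i\mid i<\omega}$ in $E$ from ordinals, and let $\dot F_i$ refer to this definition. Let $\tau\in W$ be a name with $\tau^g\in\prod_{i\in a}F_i$, and define in $W$
\[a'=\{i<\omega\mid\text{some }p\in X^{<\omega}\text{ forces that }\tau(i)\text{ is defined and lies in }\dot F_i\}.\]
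Clearly $a\subseteq a'$. For $p\in X^{<\omega}$, let $g_p$ be the result of overwriting the first values of $g$ by $p$. It is $W$-generic and $W[g_p]=E$, so $\dot F_i$ is still interpreted as $F_i$. Hence for each $i\in a'$ there is $p$ with $\tau^{g_p}(i)\in F_i$. Since $X^{<\omega}$ is countable in $E$, we can choose such a $p$ for each $i$. So $\prod_{i\in a'}F_i\neq\varnothing$ in $E$, and $a'$ is contained in a member of $I$.
\end{proof}

\subsection{The ideal that we want to engrave}\label{ssec:ideal}
Let $V\models\ZFC$. Split a Cohen real over $V$ into two, $c_0$ and $d$. Split $c_0$ further into a sequence $r=\tup{r_n\mid n<\omega}$ of subsets of $\omega$, a sequence $f=\tup{f_n\mid n<\omega}$ of elements of $\omega^\omega$, and a set $S\subseteq\omega$, generic for the finite support product.

For $g\in\omega^\omega$ and $k<\omega$, write $[g<k]$ for $\{m\mid g(m)<k\}$, and $g\wedge k$ for the pointwise minimum of $g$ and $k$. Let
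\[I_n(g)=\{b\mid\text{for some }k,\ b\subseteq[g<k]\text{ and }b\in V[r_n,g\wedge k]\},\]
and let $I_n=I_n(f_n)$. We define three models:
\begin{align*}
U_0&=V(r,\tup{I_n\mid n<\omega}),\\
U_1&=V(S,\tup{r_n,I_n\mid n\notin S},f\res S),\\
K&=V(r,\tup{I_n\mid n<\omega},S,f\res S).
\end{align*}
Then $K=U_0(S,f\res S)=U_1(r)$. In both cases we have adjoined a real of $V[c_0]$, so by Theorem~\ref{thm:gri}(1) both $U_0$ and $U_1$ are grounds of $K$.

Let $I$ be the ideal on $\omega\times\omega$ generated in $K$ by the sets $\{n\}\times b$ with $b\in I_n$. It contains the finite sets, and we regard it as an ideal on $\omega$ when convenient. By a \emph{base} of $I$ we mean a cofinal subset of $I$. The model $U_0$ has a base as an element, namely the set of finite unions of these generators. So does $U_1$, using the sets $\{n\}\times[f_n<k]$ when $n\in S$.

When $n\in S$, the function $f_n$ describes the $n$th column of $I$ without any reference to $r_n$. When $n\notin S$, there is no such description.

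\begin{lemma}\label{lem:decode}
Let $n\notin S$, and let $W$ be a model such that $Y=\power(\omega)^W$ is an element of $K[d]$. Suppose that for every $j$ there are $b\in Y$ and $m>j$ with $[f_n<j]\subseteq b\subseteq[f_n<m]$. Then $r_n\in W$.
\end{lemma}
\begin{proof}
Let $V'=V[r,S,\tup{f_m\mid m\neq n},d]$, so $f_n$ is generic over $V'$ for $\omega^{<\omega}$. As $n\notin S$, we have $K[d]\subseteq V'(I_n)$. So $Y$ is computed over $V'$ from $I_n$ and $f_n\wedge k$, for some $k$. Call a $V'$-generic $g$ \emph{similar} to $f_n$ if $g\wedge k=f_n\wedge k$ and $I_n(g)=I_n$. The computation gives a name $\dot Y\in V'$ such that $\dot Y^g=Y$ for every such $g$.

We first show that $[f_n<j]\in W$ for all $j\geq k$. Take $b$ and $m$ as in the hypothesis, a name $\dot b\in V'$ for $b$, and $l$ such that $f_n\res l$ forces $\dot b\in\dot Y$ and $[\dot f_n<j]\subseteq\dot b\subseteq[\dot f_n<m]$. Let $\sigma$ be the permutation of $\omega$ which exchanges the intervals $[j,m)$ and $[m,2m-j)$ by translation. Let $g$ agree with $f_n$ below $l$, and with $\sigma\circ f_n$ from $l$ onwards.

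The function $g$ is the image of $f_n$ under an automorphism of $\omega^{<\omega}$ in $V'$, so it is generic. For all large $k'$ we have $[g<k']=[f_n<k']$ and $V[r_n,g\wedge k']=V[r_n,f_n\wedge k']$. So $g$ is similar to $f_n$. Therefore $b'=\dot b^g$ lies in $Y$, and $[g<j]\subseteq b'\subseteq[g<m]$. From $l$ onwards, $b\cap b'$ is exactly $[f_n<j]$. So $[f_n<j]\in W$.

In particular $[f_n<k+2]\setminus[f_n<k]\in W$. Let $\tup{z_t\mid t<\omega}$ be its increasing enumeration. Choose $l$ such that $f_n\res l$ forces $[\dot f_n<k+1]\in\dot Y$. Now obtain $g$ from $f_n$ by exchanging the values $k$ and $k+1$ at those $z_t\geq l$ for which $t\in r_n$. For the same reasons as before, $g$ is generic and similar to $f_n$. So $[g<k+1]\in Y$, and $W$ contains
\[[g<k+1]\sd[f_n<k+1]=\{z_t\mid t\in r_n,\ z_t\geq l\}.\]
It follows that $r_n\in W$.
\end{proof}

\begin{proposition}\label{prop:reduction}
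Suppose that $N\supseteq K$ is a model such that:
\begin{enumerate}
\item $I$ is engraved in $N$;
\item every set of reals of $N$ is an element of $K[d]$;
\item for $j=0,1$, there is a ground $W_j\supseteq U_j$ of $N$ whose reals all lie in $U_j[d]$.
\end{enumerate}
Then $(\dagger)$ holds.
\end{proposition}
\begin{proof}
Let $M=\bigcap\cW$ be as in $(\dagger)$. Suppose that $n\notin S$ and $W\in\cW$. Apply Lemma~\ref{lem:cofinal} to the sets $\{n\}\times[f_n<j]$ and take $n$th sections. This verifies the hypothesis of Lemma~\ref{lem:decode}, so $r_n\in W$.

If $n\in S$, then $U_1[d]\subseteq V[\tup{r_m\mid m\neq n},f,S,d]$, so $r_n\notin W_1$. Therefore
\[S=\{n\mid r_n\notin M\}.\]
If $\power(\omega)\cap M$ were in $M$, it would be in $W_0$. Since $r\in W_0$, we would get $S\in W_0$. But $U_0[d]\subseteq V[r,f,d]$, and $S$ is Cohen generic over that model.
\end{proof}

It remains to engrave $I$, and we still have $d$ to spend.

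\section{Tools for the engraver}\label{sec:tools}
Everything in this section is defined in $L$.

\subsection{The tower}
A \emph{node of level $\alpha$} is a pair $\tup{\alpha,s}$, where $s$ is a finite partial function on $\alpha$ and each $s(\beta)$ is a finite subset of $\omega+\beta+1$. Let $A_\alpha$ be the set of nodes of level $\alpha$. We put $\tup{\beta,s}\leq\tup{\alpha,s'}$ if $\beta\leq\alpha$ and $s=s'\res\beta$. This is a tree in which a node of limit level is determined by its predecessors. We write $a\res\beta$ for the node of level $\beta$ below $a$. The nodes $o_\alpha=\tup{\alpha,\varnothing}$ form the \emph{spine}.

For $\alpha\geq1$, let $b\mapsto\ulcorner b\urcorner$ be the $<_L$-least injection of $A_{\alpha+1}$ into $\omega+\alpha$. For $b\in A_{\alpha+1}$ let
\begin{align*}
x_b&=\{\tup{\alpha,s}\in A_\alpha\mid s\neq\varnothing\text{ and }\ulcorner b\urcorner\in s(\max\dom s)\},\\
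C_b&=\{x\subseteq A_\alpha\mid x\sd x_b\text{ is finite}\}.
\end{align*}
We call the members of $C_b$ \emph{cuts of $A_\alpha$}. For $b\in A_1$, let $C_b$ be a copy of $\{b\}\times\omega$, whose members we call \emph{atoms}. There are countably many atoms.

\begin{lemma}\label{lem:rich}
Let $a$ be a node of level $\beta<\alpha$. Let $b_0,\dots,b_{k-1}\in A_{\alpha+1}$ be distinct, let $y_j\in C_{b_j}$, and let $u\subseteq k$. Then there are $a_n\in A_\alpha$ above $a$, for infinitely many $n$, such that the nodes $a_n\res(\beta+1)$ are distinct and $a_n\in y_j\iff j\in u$.
\end{lemma}
\begin{proof}
We may assume that $y_j=x_{b_j}$, since finite changes affect only finitely many of the $a_n$. Let $a=\tup{\beta,s}$ and $P=\{\ulcorner b_j\urcorner\mid j\in u\}$. Choose $\beta'$ with $\beta\leq\beta'<\alpha$ and $P\subseteq\omega+\beta'+1$. For each $n<\omega$ which is not one of the $\ulcorner b_j\urcorner$, extend $s$ by giving it the value $P\cup\{n\}$ at $\beta$ and at $\beta'$. This defines $a_n$.
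\end{proof}

In particular, cuts are infinite and the classes $C_b$ are pairwise disjoint. For $\delta\geq1$, let $T_\delta$ consist of the nodes $b$ of level at most $\delta$, together with the members of their classes $C_b$. We treat nodes, cuts and atoms as disjoint sorts. The \emph{structure} of $T_\delta$ consists of the sorts, the level of each node, the spine, the tree order, the relation $x\in C_b$, and the membership of nodes in cuts.

\subsection{Approximations}
\begin{definition}
A set $D\subseteq T_\delta$ is \emph{closed} if:
\begin{enumerate}
\item its nodes are the downward closure of finitely many nodes, including $o_\delta$;
\item it has finitely many cuts and atoms, and $b\in D$ whenever $D$ meets $C_b$;
\item $x\sd y\subseteq D$ whenever $x,y\in D$ are cuts in the same class.
\end{enumerate}
An \emph{approximation} of $T_\delta$ is an isomorphism between two closed subsets of $T_\delta$.
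\end{definition}

A closed set meets each level in a finite set. Every finite subset of $T_\delta$ is contained in a closed set, and so is the union of two closed sets. An approximation is determined by finitely many of its values, so it lies in $L$.

\begin{lemma}\label{lem:extend}
In any model where $T_\delta$ is countable, every approximation of $T_\delta$ extends to an automorphism.
\end{lemma}
\begin{proof}
The inverse of an approximation is an approximation. So, by a back-and-forth argument, it is enough to add one given element to the domain of an approximation $h$.

Suppose first that the element is a node $a\notin\dom h$. There is a largest $\beta$ with $a\res\beta\in\dom h$, by (1) and because limit nodes are determined by their predecessors. Let $\alpha_1<\dots<\alpha_m$ list the level $\alpha_m$ of $a$, together with all $\alpha\in(\beta,\alpha_m)$ such that $\dom h$ contains a cut of $A_\alpha$. Choose one cut from each class of cuts that meets $\dom h$, taking it in $\dom h$. By $m$ applications of Lemma~\ref{lem:rich}, there is $a'\in A_{\alpha_m}$ above $h(a\res\beta)$ such that $a'\res(\beta+1)\notin\rng h$ and
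\[a\res\alpha_j\in x\iff a'\res\alpha_j\in h(x)\]
for every chosen cut $x$ of $A_{\alpha_j}$. The nodes $a\res\alpha_j$ and $a'\res\alpha_j$ lie outside $\dom h$ and $\rng h$ respectively. So by (3) the equivalence holds for all cuts in $\dom h$. Extend $h$ by sending $a\res\alpha$ to $a'\res\alpha$ for $\beta<\alpha\leq\alpha_m$.

Suppose now that the element is some $x\in C_b$. By the first case we may assume that $b\in\dom h$. If $x$ is an atom, send it to an unused atom of $C_{h(b)}$. If $x$ is a cut and $\dom h$ does not meet $C_b$, then preserving membership imposes finitely many conditions on $h(x)$, and some member of $C_{h(b)}$ meets them. Finally, if $x$ is a cut and $y\in C_b\cap\dom h$, first add the finitely many nodes of $x\sd y$, and then let $h(x)=h(y)\sd h[x\sd y]$. In each case the result is an approximation.
\end{proof}

\begin{lemma}\label{lem:amalg}
Let $1\leq\beta\leq\delta$, and let $D\subseteq T_\delta$ be a closed set which contains no cut of $A_\beta$. If $h$ is an approximation of $T_\beta$ extending the identity on $D\cap T_\beta$, then $h\cup\id_D$ is an approximation of $T_\delta$.
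\end{lemma}
\begin{proof}
Each class $C_b$ lies inside $T_\beta$ or outside it, together with $b$. So the domain and range are closed, and we only need to check the relations between $T_\beta$ and $D\setminus T_\beta$. A node of $T_\beta$ below a node of $D$ is itself in $D$, so it is fixed by $h$ and by $h^{-1}$. A cut in $D\setminus T_\beta$ is a cut of $A_\alpha$ for some $\alpha>\beta$, so it has no members in $T_\beta$. There are no other relations between the two parts.
\end{proof}

\section{The deep cut: engraving with one Cohen real}\label{sec:main}
\subsection{Overview}
This section proves the following theorem.

\begin{theorem}\label{thm:engrave}
Let $V\models\ZFC$, let $K=V(y)$ be a model, and let $I$ be, in $K$, an ideal on $\omega$ containing the finite sets. Let $d$ be a Cohen real over $K$. There is a model $N$, with $K\subseteq N\subseteq K[d]$, such that:
\begin{enumerate}
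\item $I$ is engraved in $N$;
\item if $U$ is a ground of $K$ which has a base of $I$ as an element, then $N$ has a ground $W$ with $U\subseteq W\subseteq U[d]$.
\end{enumerate}
\end{theorem}

We decode from $d$ countably many copies of the tower, and forget how each copy is indexed. What we keep is finite information about finitely many copies, together with sequences that pick a cut from the $i$th copy, at a level reserved for $i$, for all $i$ in a member of $I$. A cut is new over everything below it. We will show that these sequences are essentially the only way to pick new sets at infinitely many of the reserved levels.

\subsection{The model}
Regard $d$ as a family $\tup{d_{i,t}\mid i<\omega,\ t\text{ an atom}}$ of subsets of $\omega$, added with finite conditions. For each $i$ define a map $v_i$ on $\bigcup_\delta T_\delta$ by recursion:
\[v_i(t)=\begin{cases}
d_{i,t}&\text{if $t$ is an atom},\\
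v_i[C_t]&\text{if $t$ is a node of successor level},\\
v_i[t]&\text{if $t$ is a cut},\\
\{v_i(a)\mid a<t\}&\text{if $t$ is any other node}.
\end{cases}\]
The values at atoms are distinct infinite subsets of $\omega$, and no other value is such a set. Distinct non-atoms are built from distinct sets of earlier elements. So $v_i$ is injective, by induction. For $\alpha$ an uncountable cardinal of $L$ and $\beta<\alpha$, all values of $v_i$ on $T_\beta$ have rank below $\alpha$. The values on $A_\alpha$ therefore have rank at most $\alpha$.

For $\xi\in\Ord$ and $i<\omega$ let
\[\lambda_\xi=\aleph^L_{\omega\cdot\xi}\qquad\text{and}\qquad\kappa_{\xi,i}=\aleph^L_{\omega\cdot\xi+i+2}.\]
Let $x_{\xi,i}$ be the cut $x_b$ of $A_{\kappa_{\xi,i}}$ given by the spine node $b=o_{\kappa_{\xi,i}+1}$.

\begin{definition}
A \emph{$\delta$-support} is a sequence $e=\tup{e_i\mid i<\omega}$ of closed subsets of $T_\delta$ with the following property. There are $a\in I$ and a finite set $J\subseteq\{\xi\mid\lambda_{\xi+1}\leq\delta\}$ such that, for all but finitely many $i$, the set $e_i$ consists of the spine and $\{x_{\xi,i}\mid\xi\in J\}$ if $i\in a$, and of the spine alone if $i\notin a$.

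A \emph{$\delta$-move} is a sequence $h=\tup{h_i\mid i<\omega}$ of approximations of $T_\delta$, all but finitely many of which are restrictions of the identity. We let
\[\Theta^\delta=\{v\circ h\mid h\text{ is a $\delta$-move whose domain is a $\delta$-support}\}.\]
Here $v=\tup{v_i\mid i<\omega}$, and compositions, domains, restrictions and inclusions of such sequences are taken coordinatewise.
\end{definition}

Any two $\delta$-supports are contained in a third. If $1\leq\beta\leq\delta$, then $e\res\beta=\tup{e_i\cap T_\beta\mid i<\omega}$ is a $\beta$-support, because for $\beta<\lambda_{\xi+1}$ only finitely many of the $x_{\xi,i}$ lie in $T_\beta$. Conversely, a $\beta$-support becomes a $\delta$-support when we add the rest of the spine. So $\Theta^\beta$ is obtained from $\Theta^\delta$ by restriction. We define
\[N^\delta=K(\Theta^\delta)\qquad\text{and}\qquad N=\bigcup_{\delta}N^\delta.\]
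This is an increasing union of inner models of $K[d]$, so $N$ is a model.

Every member of the transitive closure of $\Theta^\delta$ is computed over $K$ from some $v\res e$. So every $z\in N^\delta$ has the form
\[z=\Phi(w,\Theta^\delta,v\res e)\]
for some $w\in K$ and some $\delta$-support $e$. We then say that $e$ is a \emph{$\delta$-support of $z$}. The same expression is a name $\dot z\in K$ for $z$, with respect to the Cohen forcing.

\begin{proof}[Proof of Theorem~\ref{thm:engrave}(2)]
Let $K=U[G]$ and let $B\in U$ be a base of $I$. Define $\Theta^\delta_B$ like $\Theta^\delta$, allowing only $a\in B$ in the definition of a support. Then $W=\bigcup_\delta U(\Theta^\delta_B)$ is an increasing union of inner models of $U[d]$, so it is a model. By the product lemma $G$ is generic over $U[d]$, and hence over $W$.

The members of $\Theta^\delta$ are the restrictions of members of $\Theta^\delta_B$ to $\delta$-supports. The members of $\Theta^\delta_B$ are recognized inside $\Theta^\delta$ by their domains. So $U(\Theta^\delta_B)[G]=K(\Theta^\delta)$ for all $\delta$, and $W[G]=N$.
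\end{proof}

\subsection{Symmetry}
In $K$ the tower need not have enough automorphisms. We borrow them from a collapse.

\begin{lemma}\label{lem:move}
Let $h$ be a $\delta$-move. In a generic extension of $K[d]$ there is $d'$, Cohen generic over $K$, which gives the same sets $\Theta^\beta$ as $d$ for all $\beta\leq\delta$, and whose sequence of maps $v'$ extends $v\circ h$.
\end{lemma}
\begin{proof}
Let $g$ be a $K[d]$-generic enumeration of $T_\delta$ in type $\omega$. By the product lemma $d$ is generic over $K[g]$. In $K[g]$, use Lemma~\ref{lem:extend} to extend each $h_i$ to an automorphism $\pi_i$, taking $\pi_i=\id$ for all but finitely many $i$. Then $d'_{i,t}=d_{i,\pi_i(t)}$ defines a generic over $K[g]$, and by induction $v'_i=v_i\circ\pi_i$ on $T_\delta$. Composition with $\tup{\pi_i\mid i<\omega}$ permutes the $\beta$-moves with any given domain, so $\Theta^\beta$ is unchanged.
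\end{proof}

\begin{corollary}\label{cor:indisc}
Suppose that $e$ is a $\delta$-support of $z$, $t\in T_\delta$, and $v_i(t)\in z$. There is a finite set $P$ of atoms such that $v_i(h(t))\in z$ for every approximation $h$ of $T_\delta$ which is defined at $t$ and extends the identity on $e_i\cup P$.
\end{corollary}
\begin{proof}
Take a condition $p$, true of $d$, which forces $\dot v_i(t)\in\dot z$. Let $P$ be the set of atoms that it mentions. Apply Lemma~\ref{lem:move} with $h$ in coordinate $i$, and with the identity on a closed set containing $e_j\cup P$ in each coordinate $j\neq i$. Then $p$ is true of $d'$, the name $\dot z$ is still interpreted as $z$, and $v'_i(t)=v_i(h(t))$.
\end{proof}

\begin{corollary}\label{cor:new}
If $x$ is a cut of $A_\alpha$, then $v_i(x)\notin N^\alpha$.
\end{corollary}
\begin{proof}
Otherwise $z=\{v_i(x)\}$ has an $\alpha$-support $e$, which we regard as an $(\alpha+1)$-support. Let $P$ be given by Corollary~\ref{cor:indisc}, and let $x\in C_b$. Choose a closed $D\subseteq T_{\alpha+1}$ which contains $e_i\cup P\cup\{b\}$ and no cut of $A_\alpha$. There is $x'\in C_b$ with $x'\neq x$ and $x'\cap D=x\cap D$. Then $\id_D\cup\{\tup{x,x'}\}$ is an approximation, so $v_i(x')\in z$. This contradicts the injectivity of $v_i$.
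\end{proof}

The next lemma is a converse: a new subset of $N^\beta$ must mention a cut of $A_\beta$. We say that $\beta\geq1$ is \emph{quiet} for a support $e$ if no $e_i$ contains a cut of $A_\beta$. If $a$ and $J$ witness that $e$ is a support, then with finitely many exceptions the only ordinals which are not quiet are the $\kappa_{\xi,i}$ with $\xi\in J$ and $i\in a$.

\begin{lemma}\label{lem:descent}
Let $e$ be a $\delta$-support of $z$.
\begin{enumerate}
\item If $\beta\leq\delta$ is quiet for $e$, then $z\cap N^\beta\in N^\beta$.
\item If $\alpha\leq\delta$ is a limit ordinal, then $z\cap\bigcup_{\beta<\alpha}N^\beta\in N^\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $\rho$ such that for all $\beta\leq\delta$, every element of $z\cap N^\beta$ has the form $\Phi(w,\Theta^\beta,v\res e')$ with $w\in V^K_\rho$ and $e'$ a $\beta$-support. In $K$, let $Z_\beta$ be the set of triples $\tup{p,w,e'}$, with $w$ and $e'$ of this kind, such that
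\[p\Vdash\Phi(w,\dot\Theta^\beta,\dot v\res e')\in\dot z.\]
Let $\beta$ be quiet for $e$. We claim that $u\in z\cap N^\beta$ if and only if there are $\tup{p,w,e'}\in Z_\beta$ and $\theta\in\Theta^\beta$ such that:
\begin{itemize}
\item $\theta$ extends $v\res(e\res\beta)$;
\item $\theta$ is defined on $e'$, and $u=\Phi(w,\Theta^\beta,\theta\res e')$;
\item whenever $p$ mentions $d_{i,t}$, the real $\theta_i(t)$ is defined and satisfies what $p$ says about $d_{i,t}$.
\end{itemize}
If $u\in z\cap N^\beta$, take a suitable $p$ which is true of $d$, and let $\theta$ be the restriction of $v$ to a large enough support.

For the converse, write $\theta=v\circ h$. As each $v_i$ is injective, $h$ extends the identity on $e\res\beta$. By Lemma~\ref{lem:amalg}, $\tup{h_i\cup\id_{e_i}\mid i<\omega}$ is a $\delta$-move. Let $d'$ and $v'$ be given for it by Lemma~\ref{lem:move}. Since $v'$ extends $\theta$, the condition $p$ is true of $d'$ and $v'\res e'=\theta\res e'$. Since $v'\res e=v\res e$, the name $\dot z$ is interpreted by $d'$ as $z$. So $u\in z$, and clearly $u\in N^\beta$.

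The claim defines $z\cap N^\beta$ from $Z_\beta$, $\Theta^\beta$ and $v\res(e\res\beta)$, all of which lie in $N^\beta$. This proves (1). The definition is uniform in $\beta$, and the sequence of these parameters for $\beta<\alpha$ lies in $N^\alpha$. As the quiet ordinals are cofinal in $\alpha$, we get (2).
\end{proof}

\subsection{Reading the engraving in a generic extension}
Let $E=N[H]$, where $H\subseteq\QQ$ is $N$-generic. Fix $\gamma$ with $\QQ\in N^\gamma$, and write $E^\beta=N^\beta[H]$ for $\beta\geq\gamma$. Fix $\xi$ such that $\lambda_\xi$ is above $\gamma$ and above the ranks of $y$ and $\QQ$.

For all $\rho$ and $\delta$, the sequence $\tup{V_\rho^{N^\beta}\mid\beta\leq\delta}$ lies in $N$, as it is constructible from $\Theta^\delta$ and a long enough initial segment of $K$. So a subset of $E^\beta$ in $E$ has a $\QQ$-name in $N$ which is a subset of $N^\beta$. The same holds for unions of these models, and uniformly for sequences of such subsets. In particular, Lemma~\ref{lem:descent}(2) gives, for every limit $\alpha>\gamma$,
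\begin{equation}\label{eq:limit}
z\in E\text{ and }z\subseteq\bigcup_{\gamma\leq\beta<\alpha}E^\beta\implies z\in E^\alpha.
\end{equation}

We give $v_i[T_\delta]$ the structure carried over from $T_\delta$. This structure can be read off $\Theta^\delta$, uniformly in $i$.

\begin{lemma}\label{lem:branch}
Let $\alpha>\gamma$ be a limit ordinal. The cofinal branches in $E$ through the tree $v_i[\bigcup_{\beta<\alpha}A_\beta]$ are exactly the members of $v_i[A_\alpha]$.
\end{lemma}
\begin{proof}
Each member of $v_i[A_\alpha]$ is such a branch, by definition. Let $\dot b\in N$ be a name for a branch $b$, and let $q_0\in H$ force that it is one. Let $e$ be a $\delta$-support, with $\delta\geq\alpha$, of
\[Z=\{\tup{q,u}\mid q\leq q_0,\ u\in v_i[T_\alpha],\ q\Vdash\check u\in\dot b\}.\]
If $b\subseteq v_i[e_i]$, then $b$ lies below the image of one of the finitely many nodes that generate $e_i$, and we are done.

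Otherwise, all high enough members of $b$ lie outside $v_i[e_i]$. Pick $t\notin e_i$ with $v_i(t)\in b$, of a successor level $\beta>\gamma$ such that $e_i$ contains no cut of $A_\beta$. Pick $q$ with $\tup{q,v_i(t)}\in Z$. Since $q\in N^\gamma$, the section $Z_q=\{u\mid\tup{q,u}\in Z\}$ has a $\delta$-support $e'$ such that $e'_i$ agrees with $e_i$ outside $T_\gamma$. Let $P$ be given by Corollary~\ref{cor:indisc} for $Z_q$ and $t$.

Let $D$ consist of $e'_i$, the atoms in $P$ with their nodes of level $1$, and the nodes strictly below $t$. Let $t'\notin e_i$ be another node with the same immediate predecessor as $t$. Then $\id_D\cup\{\tup{t,t'}\}$ is an approximation, so $v_i(t')\in Z_q$. Thus $q$ forces two nodes of the same level into $\dot b$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:OD}
Let $\alpha=\kappa_{\xi,j}$ for some $j<\omega$, and let $R=V^E_{\alpha+1}$. Then $E^\alpha$ is the union of the models $L(R,s)$, where $s$ ranges over the sets of ordinals of $E$.
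\end{lemma}
\begin{proof}
By \eqref{eq:limit} and induction, $V^E_\zeta\subseteq E^{\gamma+\omega\cdot\zeta}$ for all $\zeta$. So $V^E_\alpha\subseteq\bigcup_{\gamma\leq\beta<\alpha}E^\beta$, and one more application of \eqref{eq:limit} gives $R\subseteq E^\alpha$. Therefore $R\in E^\alpha$. Also by \eqref{eq:limit}, every set of ordinals of $E$ lies in $E^{\gamma+\omega}$. This proves one inclusion.

For the other, since $V\models\ZFC$, it is enough to show that $E^\alpha\subseteq V(R)$. The sets $y$, $\QQ$, $H$ and $\Theta^{\lambda_\xi}$ belong to $R$, so we only need to find $\Theta^\alpha$ in $V(R)$. The structures $v_i[T_\beta]$, for $i<\omega$ and $\beta<\alpha$, are together coded by one subset of $V^E_\alpha$, which is an element of $R$. By Lemma~\ref{lem:branch}, the sequence of structures $\tup{v_i[T_\alpha]\mid i<\omega}$ is in $V(R)$.

If $e$ is an $\alpha$-support, then for all but finitely many $i$, the part of $e_i$ off the spine lies in $T_{\lambda_\xi}$. So a sequence $\theta$ with domain $e$ belongs to $\Theta^\alpha$ exactly when each $\theta_i$ is an isomorphism onto a closed subset of $v_i[T_\alpha]$ and $\theta\res(e\res\lambda_\xi)\in\Theta^{\lambda_\xi}$. Each such $\theta$ is determined by that restriction and finitely many further values, so it lies in $V(R)$. Hence $\Theta^\alpha\in V(R)$.
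\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:engrave}(1)]
Write $\alpha_i=\kappa_{\xi,i}$ and let
\[F_i=\{z\in E\mid z\subseteq V^E_{\alpha_i+1}\text{ and }z\notin E^{\alpha_i}\}.\]
By Lemma~\ref{lem:OD}, the sequence $\tup{F_i\mid i<\omega}$ is ordinal definable in $E$, and the members of $F_i$ are subsets of $E^{\alpha_i}$.

Let $a\in I$. The sequence $\tup{v_i(x_{\xi,i})\mid i\in a}$ can be read off a member of $\Theta^{\lambda_{\xi+1}}$, so it lies in $N$. By Corollary~\ref{cor:new} and \eqref{eq:cap}, its $i$th entry is not in $E^{\alpha_i}$. So the sequence belongs to $\prod_{i\in a}F_i$, and its restrictions take care of the subsets of $a$.

Conversely, suppose that $\tup{z_i\mid i\in a'}\in E$ belongs to $\prod_{i\in a'}F_i$. There is a sequence of $\QQ$-names $\tup{\tau_i\mid i<\omega}\in N$ such that $\tau_i\subseteq N^{\alpha_i}$ for all $i$, and $\tau_i^H=z_i$ for $i\in a'$. Let $e$ be a $\delta$-support of this sequence, with $\delta\geq\lambda_{\xi+1}$, as witnessed by $a\in I$. Then $e$ is a support of each $\tau_i$. For all but finitely many $i\notin a$, the ordinal $\alpha_i$ is quiet for $e$. For these $i$, Lemma~\ref{lem:descent}(1) gives $\tau_i\in N^{\alpha_i}$, so $\tau_i^H\in E^{\alpha_i}$ and $i\notin a'$. Hence $a'$ is contained in the union of $a$ and a finite set, which is a member of $I$.
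\end{proof}

\subsection{Conclusions}
\begin{proof}[Proof of Theorem~\ref{thm:A}]
Split $c$ into $c_0$ and $d$, and define $K$, $U_0$, $U_1$ and $I$ as in \S\ref{ssec:ideal}. Theorem~\ref{thm:engrave} gives a model $N$ with $K\subseteq N\subseteq K[d]\subseteq V[c]$ in which $I$ is engraved, and grounds $W_j$ of $N$ with $U_j\subseteq W_j\subseteq U_j[d]$. Now apply Proposition~\ref{prop:reduction}.
\end{proof}

\begin{remark}
Inside $V[c]$, something like the Bristol model was unavoidable. Karagila and Schilhan \cite{KS} proved that an intermediate model which satisfies any Kinna--Wagner Principle has the form $V(x)$. Choice can be forced over such a model, so its symmetric grounds are directed by \cite{U3}. Therefore every model as in Theorem~\ref{thm:A} violates all the Kinna--Wagner Principles.
\end{remark}

\section{Grounds that we can name}\label{sec:def}
We do not claim that the grounds of the model above are uniformly definable. To get definability we engrave the same ideal using sets of ordinals. The price is that we must leave the Cohen extension.

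\subsection{A criterion for definability}
Write $L(X,\power(\Ord))$ for $\bigcup_\zeta L(X,\power(\zeta))$. The first part of the next lemma is an approximation argument in the style of Hamkins \cite{Ham} and Laver \cite{Laver}. The factorization of names in the second part also appears in \cite[\S2]{DGK}.

\begin{lemma}\label{lem:approx}
Let $E=W[G]$, where $G\subseteq\PP$ is $W$-generic, and suppose that $0^\#$ does not exist in $E$. In $E$, let $\kappa\geq\aleph_2$ be a cardinal onto which $\PP$ does not map. Let $\gamma$ be a limit ordinal above $\kappa$, the rank of $\PP$, and the Hartogs number of $\power(\PP)$ in $W$. Put $X=V^W_\gamma$.
\begin{enumerate}
\item A set of ordinals $s\in E$ lies in $W$ if and only if $t^{-1}[s]\in X$ for every increasing sequence of ordinals $t\in L$ of length less than $\kappa$.
\item $L(X,\power(\Ord)^W)[G]=L(X,G,\power(\Ord)^E)$.
\end{enumerate}
\end{lemma}
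\begin{proof}
(1) The condition is clearly necessary. Suppose that $s=\dot s^G\notin W$. For $p\in\PP$, let $\zeta_p$ be the least ordinal whose membership in $\dot s$ is not decided by $p$, if there is one. There is one for every $p\in G$. The set $z$ of all the $\zeta_p$ has order type less than $\kappa$. By Jensen's covering theorem \cite[Theorem~18.30]{Jech}, applied in $L[z]$, it is contained in a constructible set of size at most $|z|+\aleph_1$. Let $t$ enumerate this set. If $t^{-1}[s]\in W$, then some $p\in G$ decides all of $\dot s\cap\rng t$, although $\zeta_p\in\rng t$.

(2) By (1), each $\power(\zeta)^W$ is an element of the right-hand side. Conversely, every subset of $\zeta$ in $E$ is named by a function $\zeta\to\power(\PP)$ in $W$. List the values of this function in order of first appearance. This factors it into a function from $\zeta$ to the ordinals, followed by an injective sequence of subsets of $\PP$, and the latter lies in $X$. So the set of all these names is in $L(X,\power(\Ord)^W)$, and $\power(\zeta)^E$ is an element of the left-hand side.
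\end{proof}

Let $(*)$ be the statement that $0^\#$ does not exist and the universe is $L(X,\power(\Ord))$ for some set $X$.

\begin{proposition}\label{prop:def}
The statement $(*)$ passes to grounds and to generic extensions. There are fixed formulas which uniformly define the grounds, and the symmetric grounds, of every model of $(*)$.
\end{proposition}
\begin{proof}
Forcing does not add $0^\#$, so Lemma~\ref{lem:approx}(2), with $\gamma$ large enough, shows that $(*)$ passes to generic extensions. Suppose that $E=W[G]$ satisfies $(*)$. Take $\gamma$ so large that $X=V^W_\gamma$ contains a name for a witness. Then $L(X,\power(\Ord)^W)[G]=E$, and by \eqref{eq:cap} we get $W=L(X,\power(\Ord)^W)$. So $W$ satisfies $(*)$.

For any set $X$ and ordinal $\kappa$, let $P_\zeta$ be the set of $s\subseteq\zeta$ which pass the test in Lemma~\ref{lem:approx}(1), and let $W_{X,\kappa}=\bigcup_\zeta L(X,P_\zeta)$. This is always an inner model, and we have just shown that every ground has this form. A symmetric ground $W$ is a ground of a generic extension, so it has this form there. Since all the sets of ordinals of $W$ lie in the original universe, it has the same form in that universe. Finally, being a ground, or a symmetric ground, is a first-order property of $W_{X,\kappa}$, so we can discard the unwanted parameters.
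\end{proof}

\subsection{Engraving with sets of ordinals}
\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $V=L$ in \S\ref{ssec:ideal}. Write $K=U_j[G_j]$ with $G_j\subseteq\PP_j$, and let $B_j\in U_j$ be a base of $I$. Fix a limit cardinal $\gamma$ such that $U_j=L(X_j)$, where $X_j=V_\gamma^{U_j}$, and such that $\gamma$ exceeds $\aleph_2$, the rank of $\PP_j$, and the size of $\power(\PP_j)$ in $L[c_0]$, for $j=0,1$. Fix $\xi_0$ with $\lambda_{\xi_0}>|V_\gamma|^{L[c_0]}$.

Let $g=\tup{g_{\xi,i}\mid\xi\geq\xi_0,\ i<\omega}$ be generic over $L[c_0]$ for the Easton product, computed in $L$, of the forcings $\Add(\kappa_{\xi,i},1)$. We regard $g_{\xi,i}$ as a subset of $\kappa_{\xi,i}$. By the usual analysis of Easton products \cite[Chapter~15]{Jech}, $L[c_0][g]$ satisfies $\ZFC$ with $g$ as a predicate, preserves cardinals, and has the same $V_\gamma$ as $L[c_0]$.

For a base $B$ of $I$, let $\Sigma^B_\xi$ be the set of all sequences $\tup{g_{\xi,i}\sd t_i\mid i\in a}$, where $a\in B$, $\tup{t_i\mid i<\omega}\in L$, and each $t_i$ is a bounded subset of $\kappa_{\xi,i}$. Define the models
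\[W'_j=\bigcup_\zeta U_j(\tup{\Sigma^{B_j}_\xi\mid\xi_0\leq\xi<\zeta}),\qquad N'=\bigcup_\zeta K(\tup{\Sigma^I_\xi\mid\xi_0\leq\xi<\zeta}).\]
Every element of $W'_j$ lies in some $U_j[g\res\zeta]$. So $G_j$ is generic over $W'_j$, and $N'=W'_j[G_j]$ just as in Theorem~\ref{thm:engrave}(2). By \eqref{eq:cap}, $W'_j$ has the same $V_\gamma$ as $U_j$, and $N'$ has the same $V_\gamma$ as $K$. Let
\[W_j=L(X_j,\power(\Ord)^{W'_j}),\qquad N=\bigcup_\zeta K(\power(\zeta)^{N'}).\]
Since $K=L(X_j,G_j)$, Lemma~\ref{lem:approx}(2) gives $N=W_j[G_j]$ for both $j$. The model $N$ satisfies $(*)$, so Proposition~\ref{prop:def} gives the definability that we want. Conditions (2) and (3) of Proposition~\ref{prop:reduction} hold, even without $d$. It remains to show that $I$ is engraved in $N$.

Let $\QQ\in N$ be a forcing. Choose $\xi\geq\xi_0$ such that $\QQ\in L[c_0][g\res\xi]$ and $\QQ$ has size less than $\lambda_\xi$ there. In an extension $N[H]$ by $\QQ$, let $F_i$ be the set of nonconstructible subsets of $\kappa_{\xi,i}$ whose proper initial segments are all constructible. We show that $\QQ$ forces this sequence to be as required. For this it is enough to consider filters $H$ which are generic over $L[c_0][g]$.

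If $a\in I$, then $\tup{g_{\xi,i}\mid i\in a}$ is coded by a set of ordinals of $N'$. So it lies in $N$, and it belongs to $\prod_{i\in a}F_i$.

Conversely, let $\tup{z_i\mid i\in a'}\in N[H]$ belong to $\prod_{i\in a'}F_i$. Code it by a set of ordinals, named by some $\tau\subseteq\QQ\times\Ord$ in $N'$. For some $\zeta>\xi$, the set $\tau$ is computed over $K$ from $\tup{\Sigma^I_\eta\mid\xi_0\leq\eta<\zeta}$ and finitely many sequences $\tup{g_{\eta,i}\mid i\in a}$, with a single $a\in I$. We claim that $a'\subseteq a$.

Suppose that $i\in a'\setminus a$. Let $\kappa=\kappa_{\xi,i}$, and let $g^-$ be $g\res\zeta$ with $g_{\xi,i}$ omitted. Changing $g_{\xi,i}$ by a bounded constructible set does not affect the parameters from which $\tau$ is computed. Such a change can make $g_{\xi,i}$ extend any given condition. Since $\tau\subseteq L[c_0][g^-]$, it follows that $\tau\in L[c_0][g^-]$, and so $z_i\in L[c_0][g^-][H]$.

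We can reach this model from $L$ in two steps. First add the coordinates of $g^-$ above $\kappa$. This forcing is $\kappa^+$-closed, so it adds no subset of $\kappa$. Then add $c_0$, the coordinates below $\kappa$, and $H$. This forcing has a dense subset of size less than $\kappa$. All the proper initial segments of $z_i$ are in $L$ and $\kappa$ is regular, so one condition in the generic of the second step decides unboundedly many of them. Hence $z_i$ is present after the first step, and $z_i\in L$. This contradicts $z_i\in F_i$.
\end{proof}

\section{Open problems}
\subsection{How much choice repairs the mantle?}
If a proper ideal containing the finite sets is engraved, then countable choice fails. So it fails in both of our models. Can the mantle fail to satisfy $\ZF$ in a model of Dependent Choice? Does a proper class of L\"owenheim--Skolem cardinals imply that the symmetric grounds are directed?

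\subsection{When choice can be forced}
If choice can be forced, then the symmetric grounds are directed, but this says little about the intersection of the ordinary grounds. Must the mantle satisfy $\ZF$ in that case? No ideal of the kind we used can be engraved in such a model, so a counterexample would need a different mechanism.

\subsection{What else can break?}
A mantle is always transitive, and contains $L(x)$ for each of its elements $x$. We have shown that it can fail Power Set. Can it fail Separation, or Collection? Which classes with these two closure properties are mantles of models of $\ZF$?

\end{document}
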